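\documentclass[twoside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheoremstyle{slantedbody}{\medskipamount}{\medskipamount}{\slshape}{}
  {\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{uprightbody}{\medskipamount}{\medskipamount}{\upshape}{}
  {\bfseries}{.}{.5em}{{\mdseries\thmnumber{(#2) }}\thmnote{#3}}

\theoremstyle{slantedbody}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{uprightbody}
\newtheorem{pg}[thm]{}

\newcommand{\pgref}[1]{(\ref{#1})}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sd}{\mathfrak{S}_0}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Linear algebra bounds the number of semidualizing modules]
{Linear algebra bounds the number of semidualizing modules over a
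  Cohen-Macaulay ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Semidualizing modules, socle, minors}

\subjclass[2020]{13C13, 13H10}

\begin{abstract}
  We give an elementary proof of the theorem of Christensen and
  Sather-Wagstaff that an equicharacteristic Cohen-Macaulay local ring
  has only finitely many semidualizing modules.
\end{abstract}

\maketitle

Throughout, $(R,\m,k)$ denotes a commutative noetherian local ring,
and modules are finitely generated. We write $\ell(M)$ for the length
of a module $M$ and set $\nu(M)=\dim_k M/\m M$. One calls a module $C$
\emph{semidualizing} when the natural map $R\to\Hom_R(C,C)$ is
bijective and $\Ext^i_R(C,C)$ vanishes for all $i\ge1$. The
isomorphism classes of such modules form a set $\sd(R)$.

The question whether $\sd(R)$ is finite for every Cohen-Macaulay ring
$R$ goes back to Vasconcelos \cite[p.~97]{V}. Christensen and
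Sather-Wagstaff \cite{CSW} settled it for rings that contain a field.
Nasseh and Sather-Wagstaff \cite{NSW} later proved finiteness for all
local rings, and for semidualizing complexes as well. This note gives
a simpler proof of the main result of \cite{CSW}:

\begin{thm}
  \label{main}
  The set $\sd(R)$ is finite for every equicharacteristic
  Cohen-Macaulay local ring $R$.
\end{thm}

\begin{pg}[Remark]
  The proof in \cite{CSW} passes to an artinian ring, makes the
  residue field algebraically closed by a flat extension, bounds the
  lengths of the semidualizing modules, and then quotes a finiteness
  theorem of Happel \cite{H}. The difficulty lies in that theorem. It
  is proved by letting a general linear group act on a scheme of
  module structures and using Voigt's computation of tangent spaces
  \cite{Vo} to show that modules without self-extensions have open
  orbits. The proof in \cite{NSW} extends this machinery to
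  differential graded algebras.

  We keep the artinian reduction and the idea of bounding lengths, but
  need no field extension, group action, or tangent space. Instead we
  use the isomorphism $R\cong\Hom_R(C,C)$, which plays no part in
  Happel's theorem. It lets one recognize an isomorphism from its
  value on a single socle element, and as a result one minor of one
  matrix tells $C$ apart from all other modules of the same size.
\end{pg}

We begin with the reduction step. It is known, see
\cite[prop.~(5.7)]{C} and \cite[thms.~4.5 and 4.9]{FSW}; a proof is
included so that only textbook results are quoted.

\begin{pg}[Fact]
  \label{reduce}
  If $x\in\m$ is $R$-regular, then $C\mapsto\ol{C}=C/xC$ defines an
  injective map $\sd(R)\to\sd(\ol{R})$.
\end{pg}

\begin{proof}[\bf Proof]
  Let $C$ be semidualizing. The element $x$ is $C$-regular, because
  \[
    \Ass R=\Ass\Hom_R(C,C)=\Supp C\cap\Ass C=\Ass C .
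  \]
  A free resolution of $C$ therefore reduces modulo $x$ to an
  $\ol{R}$-free resolution of $\ol{C}$, so
  $\Ext^i_{\ol{R}}(\ol{C},\ol{C})\cong\Ext^i_R(C,\ol{C})$ for all $i$.
  Applying $\Hom_R(C,-)$ to the exact sequence
  $0\to C\xrightarrow{x}C\to\ol{C}\to0$ shows that this module is
  $\ol{R}$, via homotheties, for $i=0$ and is zero for $i\ge1$. Thus
  $\ol{C}$ is semidualizing over $\ol{R}$.

  If $D$ is also semidualizing and $\ol{D}\cong\ol{C}$, then
  $\Ext^1_R(C,\ol{D})=0$, and the sequence
  \[
    \Hom_R(C,D)\to\Hom_R(C,\ol{D})\to\Ext^1_R(C,D)
    \xrightarrow{x}\Ext^1_R(C,D)\to0
  \]
  is exact. Nakayama's lemma gives $\Ext^1_R(C,D)=0$. Hence the
  surjection $C\to\ol{C}\cong\ol{D}$ lifts to a map $C\to D$, which is
  surjective by the same lemma. By symmetry there is a surjection
  $D\to C$. A surjective endomorphism of $C$ is bijective, so
  $C\cong D$.
\end{proof}

The next lemma is the heart of the argument.

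\begin{lem}
  \label{test}
  Let $R$ be artinian of length $e$, and let $C$ be a semidualizing
  module with $\nu(C)=g$ and $\ell(C)=n$. Then $g\le e$ and
  $n\le e^2$, and there is a module $X$ with $\ell(X)<e^2$ such that
  \[
    \ell(\Hom_R(X,C))<gn\le\ell(\Hom_R(X,D))
  \]
  for every module $D\not\cong C$ with $\nu(D)=g$ and $\ell(D)=n$.
\end{lem}

\begin{proof}[\bf Proof]
  Choose a nonzero element $z\in C$ with $\m z=0$ and an exact
  sequence $0\to K\to R^g\to C\to0$, and set
  \[
    X=K\oplus C/Rz .
  \]
  From $k^g\cong\Hom_R(C,Rz)\subseteq\Hom_R(C,C)\cong R$ one gets
  $g\le e$. Hence $n\le ge\le e^2$ and $\ell(X)=ge-1<e^2$.

  Let $D$ be any module with $\nu(D)=g$ and $\ell(D)=n$. We claim that
  \emph{every homomorphism $f\colon C\to D$ with $f(z)\ne0$ is an
  isomorphism.} Given $y\in C\setminus\m C$, there is an endomorphism
  $C\to C/\m C\to Rz\subseteq C$ that sends $y$ to $z$. It is
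  multiplication by some $a\in R$, and $a\m=0$ because $a\m C=0$ and
  $C$ is faithful. As $af(y)=f(z)\ne0$, the element $f(y)$ is not in
  $\m D$. Thus the induced map $C/\m C\to D/\m D$ is injective, and
  hence bijective. So $f$ is surjective by Nakayama's lemma, and it is
  bijective since $\ell(C)=\ell(D)$.

  The exact sequence
  $0\to\Hom_R(C,D)\to D^g\to\Hom_R(K,D)\to\Ext^1_R(C,D)$ yields
  \[
    \ell(\Hom_R(K,D))+\ell(\Hom_R(C,D))\ge gn,
    \quad\text{with equality for $D=C$.}
  \]
  The left-hand side becomes $\ell(\Hom_R(X,D))$ when $\Hom_R(C,D)$ is
  replaced by its submodule $\Hom_R(C/Rz,D)=\{f\mid f(z)=0\}$. For
  $D\not\cong C$ this changes nothing, by the claim. For $D=C$ the
  length drops, as the identity map is lost.
\end{proof}

\begin{pg}[Proof of (1)]
  \label{proof}
  By Fact \pgref{reduce} and induction on $\dim R$, it suffices to
  treat an artinian ring $R$ that contains a field. Such a ring has a
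  coefficient field \cite[thm.~28.3]{M}, so it is a $k$-algebra and
  lengths are $k$-dimensions. Let $r_1,\dots,r_e$ be a $k$-basis of
  $R$. Lemma \pgref{test} leaves at most $e^3$ possibilities for the
  pair $(g,n)$. Fix one, and let $C_1,\dots,C_t$, where $t\ge2$, be
  pairwise non-isomorphic semidualizing modules with $\nu(C_j)=g$ and
  $\ell(C_j)=n$. We have to bound $t$.

  Choose a $k$-basis of $C_j$, and let $A_j$ be the $e$-tuple of
  $n\times n$ matrices by which $r_1,\dots,r_e$ act. Let
  $Y=(Y_1,\dots,Y_e)$ be a tuple of $n\times n$ matrices of
  indeterminates.

  Set $u=e^3$ and $v=e^2$. The module $X_i$ that Lemma \pgref{test}
  attaches to $C_i$ has length less than $v$, so it has a presentation
  $R^u\to R^v\to X_i\to0$. Thus $\Hom_R(X_i,C_j)$ is the kernel of the
  map $C_j^v\to C_j^u$ given by a $u\times v$ matrix over $R$ that
  depends only on $i$. Write each entry of this matrix as
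  $\sum_h c_hr_h$ with $c_h\in k$, and replace it by the block
  $\sum_h c_hY_h$. The result is a $un\times vn$ matrix $M_i(Y)$ of
  linear forms such that the null space of $M_i(A_j)$ is
  $\Hom_R(X_i,C_j)$. Lemma \pgref{test} now gives
  \[
    \rank M_i(A_i)>\rank M_i(A_j)\quad\text{for all $j\ne i$.}
  \]
  Let $p_i\in k[Y]$ be a minor of $M_i(Y)$, of size $\rank M_i(A_i)$,
  with $p_i(A_i)\ne0$. Then $p_i(A_j)=0$ for all $j\ne i$, so
  $p_1,\dots,p_t$ are linearly independent over $k$. They are
  polynomials of degree at most $vn\le e^4$ in $en^2\le e^5$
  variables, whence $t\le\binom{e^5+e^4}{e^4}$. \qed
\end{pg}

For $R$ as in \pgref{main}, the proof gives the explicit, if crude,
bound $|\sd(R)|\le e^3\binom{e^5+e^4}{e^4}$, where $e$ is the length
of $R$ modulo any system of parameters. We close by noting that a
small change covers mixed characteristic too. This recovers the
Cohen-Macaulay case of the theorem in \cite{NSW}, which is the case
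Vasconcelos asked about.

\begin{pg}[Remark]
  The set $\sd(R)$ is finite for every Cohen-Macaulay local ring $R$.

  By \pgref{reduce} and \pgref{main}, only an artinian ring that
  contains no field needs to be considered. There is then a discrete
  valuation ring $(W,\pi W)$ with a local homomorphism $W\to R$ that
  induces an isomorphism of residue fields
  \cite[thms.~29.1 and 29.2]{M}. Lengths over $R$ and over $W$ agree;
  in particular, $R$ has $W$-module generators $r_1,\dots,r_e$, where
  $e=\ell(R)$.

  Suppose that $\sd(R)$ is infinite. Up to isomorphism, $W$ has
  finitely many modules of each finite length. By Lemma \pgref{test}
  there are thus pairwise non-isomorphic semidualizing modules
  $C_1,C_2,\dots$ with the same invariants $g$ and $n$ and the same
  underlying $W$-module. Write that module as the cokernel of an
  $n\times n$ matrix $P$ over $W$, and lift the actions of
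  $r_1,\dots,r_e$ on $C_j$ to a tuple $A_j$ of $n\times n$ matrices
  over $W$. Form $M_i(Y)$ as in \pgref{proof}, now with $c_h\in W$.
  The cokernel of the map $C_j^v\to C_j^u$ is presented over $W$ by
  the matrix $\bigl(P^{\oplus u}\mid M_i(A_j)\bigr)$, and its length
  is
  \[
    (u-v)n+\ell(\Hom_R(X_i,C_j)).
  \]
  By Lemma \pgref{test}, this number is less than $c=(u-v+g)n$ exactly
  when $j=i$. By the Smith normal form, it is also the least valuation
  of a $un\times un$ minor of the presenting matrix. Hence some minor
  $p_i\in W[Y]$ of $\bigl(P^{\oplus u}\mid M_i(Y)\bigr)$ satisfies
  $p_i(A_i)\notin\pi^cW$ and $p_i(A_j)\in\pi^cW$ for all $j\ne i$.
  Evaluation at $A_j$ shows that $p_j\notin(p_1,\dots,p_{j-1})$ for
  every $j$, which is impossible in the noetherian ring $W[Y]$.
\end{pg}

\section*{Acknowledgments}

Besides the strategy taken from \cite{CSW}, this note uses several
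known ideas. Telling modules apart by lengths of Hom modules goes back
to Auslander; see Bongartz \cite{B}. The socle argument in
\pgref{test} is an elementwise use of the isomorphism
$\operatorname{Soc}R\cong\Hom_k(C/\m C,\operatorname{Soc}C)$, the
degree zero case of the standard relation between the Bass numbers of
$R$ and the Betti and Bass numbers of $C$; see \cite{C}. The passage
to minors in \pgref{proof} is the usual proof that the dimension of
Hom is upper semicontinuous. Counting objects by attaching linearly
independent polynomials to them is a standard device in combinatorics;
see, e.g., \cite{RBG}.

\end{document}
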